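\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\SPM}{\mathrm{SPM}}
\newcommand{\calA}{\mathcal{A}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Smaller Exact Distance Oracle for Polygonal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance oracle for a polygonal domain stores the domain so that the length of a shortest obstacle-avoiding path between two query points can be found quickly. We give an $O(n^7\log n)$-space oracle that returns exact Euclidean distances in $O(\log^2 n)$ time for $n$-vertex domains with any number of holes. The smallest previous oracle with polylogarithmic query time needed $O(n^{9+\eps})$ space.

We also show that when one query point lies on the boundary, $O(n^5\log n)$ space suffices for $O(\log n)$ query time. The best previous space bound for this query time was $O(n^6)$.
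\end{abstract}

\section{Introduction}

Finding shortest paths among polygonal obstacles is a basic problem of computational geometry. In applications such as motion planning, the obstacles stay fixed while the endpoints change from one request to the next. Given a polygonal domain $P$ with $n$ vertices, a \emph{distance oracle}, also called a two-point shortest path query structure, reports for any points $s,t\in P$ the length $d(s,t)$ of a shortest path between them in $P$.

One simple solution is to answer each query from scratch, which takes $O(n\log n)$ time~\cite{HS99}. The opposite extreme, a table of all answers, is not available because the queries form a continuum. Both points may see a linear number of vertices, and moving either point slightly may change the path completely.

Chiang and Mitchell~\cite{CM99} gave the first oracles with polylogarithmic query time. They use $O(n^{11})$ space for query time $O(\log n)$ and $O(n^{10}\log n)$ space for query time $O(\log^2n)$. Both rest on the \emph{equivalence decomposition} of $P$, in each cell of which all sources have combinatorially the same shortest path map. The best bound known on its size is $O(n^{10})$. The oracles were not improved for more than twenty years, until de Berg, Miltzow and Staals~\cite{BMS24} lowered the two space bounds to $O(n^{10+\eps})$ and $O(n^{9+\eps})$, for any constant $\eps>0$. They asked how much further the space can be reduced while keeping polylogarithmic query time.

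We reduce it by a further factor of $n^2$:

\begin{theorem}\label{thm:main}
Let $P$ be a polygonal domain with $n$ vertices. There is a deterministic data structure with $O(n^7\log n)$ space and $O(n^8\log n)$ preprocessing time that, given any $s,t\in P$, reports $d(s,t)$ in $O(\log^2 n)$ time.
\end{theorem}

The same method gives faster queries when one point is on the boundary.

\begin{theorem}\label{thm:boundary}
Let $P$ be a polygonal domain with $n$ vertices. There is a deterministic data structure with $O(n^5\log n)$ space and $O(n^6\log n)$ preprocessing time that, given any $s\in\partial P$ and $t\in P$, reports $d(s,t)$ in $O(\log n)$ time.
\end{theorem}

Both structures can also report a shortest path, in additional time linear in its number of edges. We do not determine the optimal space: the known lower bound is quadratic and conditional~\cite{BMS24}. Nor do we improve the $O(n^{10+\eps})$ bound for unrestricted queries in $O(\log n)$ time.

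\paragraph{Recent developments}
Wang~\cite{Wang26} recently gave an oracle with $O(\log^2n)$ query time and $O((n^7+|\Psi|)\log n)$ space, where $|\Psi|$ is the worst-case size of the equivalence decomposition. It would improve on~\cite{BMS24} if the bound $|\Psi|=O(n^{10})$ were lowered sufficiently. Theorem~\ref{thm:main} removes the term $|\Psi|$ altogether. For queries with one point on the boundary, Wang obtains $O(n^6)$ space with $O(\log n)$ query time, or $O(n^5\log n)$ space with $O(\log^2n)$ query time. Theorem~\ref{thm:boundary} has the smaller space and the faster query simultaneously.

\subsection*{Techniques}
Our starting point is the planar graph oracle of Cohen-Addad, Dahlgaard and Wulff-Nilsen~\cite{CDW17}. They locate the target in an additively weighted Voronoi diagram whose sites lie on one face. The search is guided by separators made of shortest paths, and the tables that decide the side of a separator are shared by many diagrams. We use this idea with separators made of three paths, as in Gawrychowski, Mozes, Weimann and Wulff-Nilsen~\cite{GMWW18}. Points where three colors meet were also used to construct Voronoi diagrams of planar graphs~\cite{GKMSW21}.

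These oracles store a balanced decomposition of each diagram. We have infinitely many diagrams, and storing one decomposition for each combinatorial type leads back to the equivalence decomposition. Instead we define separators by fixed three-way splits of the sites. We show that each separator can be looked up in its own planar map of source positions, and that a search with these separators takes logarithmically many steps. The maps of different separators never have to be overlaid. The overlay of the shortest path maps of the vertices is taken from~\cite{CM99}, and the exponent $7$ arises in the same way as in the count of five-path configurations by Bae, Korman and Okamoto~\cite{BKO13}. Section~\ref{sec:high} gives an overview.

\subsection{Related work}
In a simple polygon, linear space and $O(\log n)$ query time are possible~\cite{GH89}. With $h$ holes, $O(n^2)$ space gives query time $O(h\log n)$~\cite{GMS08}; further trade-offs appear in~\cite{CM99,BMS24}. If both points lie on the boundary, $O(n^{4+\eps})$ space gives $O(\log n)$ query time~\cite{BMS24,Wang26}. Much smaller structures are known for approximate distances~\cite{Thorup07}.

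Voronoi diagrams were brought to planar graph distance problems by Cabello~\cite{Cabello17}. The line of oracles begun in~\cite{CDW17} has since reached $n^{1+o(1)}$ space and preprocessing time with polylogarithmic query time~\cite{CGLMPWW23,MP26}. Brewer and Wang~\cite{BW26} study point location in implicit weighted Voronoi diagrams inside a simple polygon, for a given set of weights.

\section{Preliminaries and Notations}\label{sec:prelim}

The domain $P$ is a compact connected subset of the plane whose boundary consists of pairwise disjoint simple polygons. We make no general position assumption. We write $P^\circ$ for its interior. The \emph{obstacles} are the closures of the components of $\mathbb{R}^2\setminus P$, including the unbounded one. A point $p$ \emph{sees} $q$ if the segment $pq$ lies in $P$; otherwise $q$ is \emph{hidden} from $p$. Recall that $d$ is continuous on $P\times P$ and that shortest paths are polygonal and turn only at vertices.

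For a vertex $x$ let $w_x(s)=d(s,x)$. Let $z\in P$ be a point that is not a vertex. A vertex $x$ is \emph{clear} for $z$ if $xz$ lies in $P$ and contains no other vertex. It is a \emph{predecessor} of $z$ (with respect to $s$) if in addition $w_x(s)+|xz|=d(s,z)$. If $z$ is hidden from $s$, every shortest path from $s$ to $z$ ends with a segment from a predecessor.

\paragraph{Shortest path maps}
For each vertex $x$ there is a subdivision $\SPM(x)$ of $P$ of size $O(n)$, computable in $O(n\log n)$ time, whose edges are segments and hyperbolic arcs~\cite{HS99}. Each face has an \emph{apex}, a vertex $u$ such that every point $s$ of the face sees $u$ and satisfies $w_x(s)=|su|+d(u,x)$.

\paragraph{Regions}
A \emph{chord} is a maximal segment in $P$ that contains at least two vertices. The \emph{region curves} are the chords and the edges of all maps $\SPM(x)$. There are $O(n^2)$ of them, and they cover $\partial P$. The $O(n^4)$ open faces that they form inside $P$ are the \emph{regions}.

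\begin{lemma}\label{lem:region}
For each region $R$ there are vertices $u_1,\dots,u_k$ with $k\ge3$, edges $g_1,\dots,g_k$ of $P$, and a map $f$ on the vertices such that the following hold for all $s\in R$, with indices modulo $k$.
\begin{enumerate}
\item The vertices seen by $s$ are $u_1,\dots,u_k$ in counterclockwise order. No two of them are collinear with $s$. The angle from $u_j$ to $u_{j+1}$ is less than $\pi$, and every ray from $s$ strictly inside this angle first meets $\partial P$ by crossing the relative interior of $g_j$.
\item On every shortest path from $s$ to a vertex $x$, the first vertex is $f(x)$.
\item If vertices $x,y$ see each other and $w_y=w_x+|xy|$ holds at $s$, then it holds throughout $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $s$ is on no chord, no two vertices seen by $s$ are collinear with $s$, and a segment $su\subseteq P$ to a vertex $u$ meets $\partial P$ only in $u$. Seeing $u$ is therefore an open as well as a closed condition on $R$. As $R$ is connected, the set of visible vertices and their cyclic order are constant. The point $s$ is interior to a triangle of a triangulation of $P$, which gives $k\ge3$ and the bound on the angles. A ray containing no visible vertex first meets $\partial P$ by crossing the relative interior of an edge. This edge does not change under small movements of $s$ and the ray, which proves the first part.

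Let $f(x)$ be the apex of the face of $\SPM(x)$ containing $R$. Suppose that a shortest path from $s$ to $x$ has first vertex $u\ne f(x)$. The function $p\mapsto |pu|+d(u,x)-w_x(p)$ is nonnegative on $R$ and zero at $s$. Its gradient at $s$ is nonzero, because $u$ and $f(x)$ lie in different directions from $s$. This is a contradiction.

In the third part, a shortest path from $s$ to $y$ passes through $x$, so $f(y)=f(x)$. Hence $w_y-w_x$ is constant on $R$.
\end{proof}

We call $u_1,\dots,u_k$ the \emph{sites} of $R$. For each vertex $y$ with $f(y)\neq y$, choose as its parent the previous vertex on a shortest path from some point of $R$. By Lemma~\ref{lem:region} this gives a forest $T_R$ such that, for all $s\in R$, the segment $sf(x)$ followed by the path in $T_R$ from $f(x)$ to $x$ is a shortest path.

\paragraph{Arcs inside obstacles}
For each obstacle choose one of its vertices as its \emph{anchor}. Triangulate the obstacles, clipping the unbounded one to a large box. For an edge $g$ of $P$, let $q_g$ be the centroid of the obstacle triangle incident to $g$. Let $\Gamma_g$ be a polygonal arc from the anchor of this obstacle to $q_g$ that, apart from the anchor, runs in the interior of the obstacle. By following spanning trees of the dual graphs of the triangulations, we choose these arcs to use $O(n)$ segments altogether.

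\paragraph{Model of computation and generic sources}
As is usual for this problem, we use a real RAM in which semialgebraic computations of constant size and degree take constant time. A set of $m$ disjoint open trapezoids, bounded above and below by algebraic arcs of bounded degree, can be stored in $O(m)$ space and $O(m\log m)$ time so that the one containing a query point is found in $O(\log m)$ time~\cite{ST86}.

We run each query from the symbolic point $s+\eps a+\eps' b$ with $0<\eps'\ll\eps\ll1$. Here $a$ and $b$ are independent vectors. If $s\in\partial P$, then $a$ points along an edge containing $s$ and $b$ is the inward normal of that edge. Each test still takes constant time. The run agrees with the runs from actual points $s'\in P^\circ$ arbitrarily close to $s$ that avoid any prescribed finite set of algebraic curves. It finds either that $s'$ sees $t$, or a vertex $u$ seen by $s'$ with $d(s',t)=|s'u|+d(u,t)$. By continuity the same conclusion holds for $s$. We may thus assume that $s$ lies in a region and avoids finitely many given algebraic curves, which may depend on $t$.

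\section{High-level description}\label{sec:high}

If $t$ is hidden from $s$, then $d(s,t)$ is the minimum of $|su|+d(u,t)$ over the sites $u$. Call a site \emph{optimal} if it attains this minimum. Since $d(u,t)$ can be read from $\SPM(u)$, it is enough to find a few sites, one of which is optimal. This is point location in an additively weighted Voronoi diagram whose sites are arranged cyclically around $s$.

We split the list of sites recursively into intervals. An interval $K$ colors the sites before it, in it and after it with three colors. There is always a point, a \emph{junction}, where the three colors meet. Three curves from $s$ to the junction form a separator. The position of $t$ relative to it either rules out $K$, or rules out everything on one side of $K$. After $O(\log n)$ such steps we are done.

It remains to find the junction for a given $s$. Apart from one easy case, it is determined by a triple consisting of three vertices, or of two vertices and an edge. For each of the $O(n^3)$ triples we build an arrangement of size $O(n^4)$ such that whether the triple determines the junction depends only on the face containing $s$. By planarity the junction is unique. The faces that serve a given interval are therefore disjoint and can be put into one point location structure. Each face serves $O(\log n)$ intervals, so the total space is $O(n^7\log n)$.

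\section{Recursive Decomposition of the Sites}\label{sec:decomp}

Fix a region $R$ and a point $s\in R$. Take a balanced binary tree whose root is the interval $[1,k]$, whose leaves are the singletons, and in which each other interval is split between its two children. From now on, \emph{interval} means a node of this tree. An interval is \emph{inner} if it contains neither $1$ nor $k$.

Let $r_j$ be the ray from $s$ through the midpoint of $u_ju_{j+1}$, and let $r_0=r_k$. We measure directions at $s$ counterclockwise from $r_0$, in $[0,2\pi]$. Fix an inner interval $K=[i,j]$. The \emph{cut rays} $r_0,r_{i-1},r_j$ divide the directions into three closed arcs, which get the colors $1,2,3$ in this order. A shortest path from $s$ has color $c$ if its initial direction lies in arc $c$. A vertex $x$ has the color of the direction to $f(x)$, and an obstacle has the color of its anchor. The colors of vertices and obstacles depend only on $R$ and $K$.

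A point $z\ne s$ has \emph{path color} $c$ if some shortest path from $s$ to $z$ has color $c$. It has \emph{color} $c$ if it has path color $c$ or belongs to an obstacle of color $c$. A \emph{junction} of $K$ is a point that has all three colors.

\begin{lemma}\label{lem:exists}
The interval $K$ has a junction. Every junction lies in $P$ and is not a vertex. The junctions seen by $s$ are exactly the points where a cut ray first meets $\partial P$, provided that the obstacle met there has the color not adjacent to that ray. In particular, which cut rays yield a visible junction depends only on $R$ and $K$.
\end{lemma}
\begin{proof}
Let $B\subset P^\circ$ be a small open disc centered at $s$. Add a point at infinity to the unbounded obstacle and remove $B$. The resulting space $D$ is a closed topological disc. Let $D_c$ be the set of its points of color $c$. The sets $D_c$ cover $D$, and $D_c$ contains arc $c$ of $\partial B$. A point $p\in P\setminus B$ has path color $c$ exactly when $d(s,p)=|sq|+d(q,p)$ for some $q$ in this arc. Hence $D_c$ is closed.

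We now use the usual argument for Sperner-type lemmas. If the three sets had no common point, the normalized vector of distances to them (in the spherical metric) would map $D$ continuously to the boundary of a triangle, sending arc $c$ into side $c$. Its restriction to $\partial B$ would have degree $\pm1$, which is impossible.

A point outside $P$ has only one color. A vertex has one path color by Lemma~\ref{lem:region} and lies on one obstacle, so it is not a junction. A point seen by $s$ has a unique shortest path. It has two path colors if it lies on a cut ray and one otherwise. The remaining claims follow from the first part of Lemma~\ref{lem:region}.
\end{proof}

\paragraph{Triples and spokes}
Fix once and for all an order on the vertices. The path colors of a hidden junction $z$ are the colors of its predecessors. If $z\in P^\circ$, its \emph{triple} consists of its smallest predecessor of each color. Otherwise $z$ lies in the relative interior of an edge $g$. Then its triple consists of $g$ and its smallest predecessor of each of the two colors that the obstacle of $g$ does not have.

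We join $s$ to a junction $z$ by three \emph{spokes} $\gamma_1,\gamma_2,\gamma_3$, one for each color.
\begin{itemize}
\item If $z$ is hidden, each vertex $x$ of its triple gives a spoke of the color of $x$. It is the shortest path formed by $sf(x)$, the path in $T_R$ to $x$, and $xz$.
\item If $z$ is visible, the spokes of the two colors adjacent to its cut ray are both the segment $sz$.
\item If $z$ lies on an edge $g$, the spoke with the color of the obstacle follows the shortest path to the anchor given by $T_R$, then $\Gamma_g$, and then $q_gz$.
\end{itemize}
Observe that every point of $P$ on a spoke is reached by a shortest path that is an initial portion of some spoke.

\begin{lemma}\label{lem:unique}
The interval $K$ has at most one hidden junction.
\end{lemma}
\begin{proof}
Suppose that $z\ne z'$ are hidden junctions. Consider one of their spokes, of color $c$, and a point $p\in P\setminus\{s\}$ on it other than its endpoint. We claim that $c$ is the only path color of $p$.

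If $p$ is a vertex, this follows from Lemma~\ref{lem:region}. Otherwise $p$ is an interior point of a shortest path $\sigma$ that starts toward a site of color $c$. Any shortest path $\sigma'$ to $p$, continued along $\sigma$, is a shortest path and so does not turn at $p$. Thus $\sigma'$ and $\sigma$ coincide back to the last vertex before $p$, or back to $s$ if there is none. By Lemma~\ref{lem:region} they start in the same direction, which proves the claim.

Both $z$ and $z'$ have at least two path colors, so they occur on spokes only as endpoints. Moreover, a spoke enters the interior only of an obstacle of its own color. It follows that spokes of different colors meet only in $s$, $z$ and $z'$.

Let $B\subset P^\circ$ be a small open disc centered at $s$. Each spoke meets its closure in a single radius. Let $X_c$ consist of the two spokes of color $c$, without $B$, $z$ and $z'$, together with the part of arc $c$ of $\partial B$ between them. The sets $X_1,X_2,X_3$ are connected and pairwise disjoint, and each of $s,z,z'$ is attached to each of them. This is a plane drawing of a graph with a $K_{3,3}$ minor, a contradiction.
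\end{proof}

\paragraph{Searching with junctions}
For a point $p$ and a polygonal curve $\gamma$, let $\chi(\gamma,p)$ count, modulo $2$, the segments of $\gamma$ that pass strictly above $p$ and have exactly one endpoint strictly to the right of $p$. For a closed curve avoiding $p$, this is its winding number around $p$ modulo $2$. Given the spokes of a junction, put
\[
\omega(p)=\bigl(\chi(\gamma_1,p)+\chi(\gamma_2,p),\ \chi(\gamma_2,p)+\chi(\gamma_3,p)\bigr)\in\mathbb{Z}_2^2 .
\]
As a reference point we use the point $o$ where the ray from $s$ through $(u_k+2u_1)/3$ meets $g_k$. It is seen by $s$, and its direction $\theta_o$ is not that of a site or of any $r_j$. The at most three sites toward which the spokes start are the \emph{sites of the junction}.

\begin{lemma}\label{lem:probe}
Let $t$ be hidden from $s$ and let $u_m$ be the first vertex of a shortest path $\sigma$ from $s$ to $t$. From $\omega(t)$, $\omega(o)$ and the initial directions of the spokes of a junction of $K=[i,j]$, we can select in $O(1)$ time one of the statements
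\[
m\notin K,\qquad m\le j,\qquad m\ge i,
\]
such that the selected statement is true or one of the sites of the junction is optimal.
\end{lemma}
\begin{proof}
Suppose that $\sigma$ meets a spoke at a point $p\ne s$. Replace the part of $\sigma$ before $p$ by an initial portion of a spoke that is a shortest path to $p$. The result is a shortest path to $t$ that starts in the direction of a spoke. It contains a vertex because $t$ is hidden. Its first vertex is a site of the junction and is optimal, so any statement may be selected.

Now assume that $\sigma$ meets the spokes only in $s$. The same holds for the segment $so$, since it is the unique shortest path to each of its points and no spoke starts in its direction. Let $\theta$ be the initial direction of $\sigma$. Let $\theta_1\le\theta_2\le\theta_3$ be those of the spokes, with $\theta_c$ taken in arc $c$. For a direction $\alpha$, let $\nu(\alpha)$ be the number of $c$ with $\theta_c<\alpha$.

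Walk from $o$ toward $s$ until a small circle around $s$ is reached. Follow the circle to $\sigma$ without crossing $r_0$, and then follow $\sigma$ to $t$. This walk meets the spokes only on the circle. Crossing $\gamma_1$, $\gamma_2$ or $\gamma_3$ adds $(1,0)$, $(1,1)$ or $(0,1)$ to $\omega$, respectively. With $v_0=v_3=(0,0)$, $v_1=(1,0)$ and $v_2=(0,1)$, we get
\[
v_{\nu(\theta)}=\omega(t)+\omega(o)+v_{\nu(\theta_o)}.
\]
If the right-hand side is $(0,0)$, then $\theta<\theta_1$ or $\theta>\theta_3$, so $\theta$ is outside arc $2$ and $m\notin K$. If it is $(1,0)$, then $\theta<\theta_2$ and $m\le j$. If it is $(0,1)$, then $\theta>\theta_2$ and $m\ge i$.
\end{proof}

We call one application of Lemma~\ref{lem:probe} a \emph{probe} of $K$. The following is the main lemma of this section.

\begin{lemma}\label{lem:search}
Let $t$ be hidden from $s$, and assume that any inner interval can be probed in time $q$. Then in $O(q\log n)$ time we can find $O(\log n)$ sites, one of which is optimal. The intervals visited form a subtree of size $O(\log n)$ that is explored downward from the root.
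\end{lemma}
\begin{proof}
We keep a sorted list of disjoint intervals, initially just $[1,k]$, and a set $U$ of sites, initially empty. A round first replaces each interval that is not a singleton by its two children. Then, while the list has at least three intervals, it probes the second one, $K=[i,j]$, and adds the sites of the junction to $U$. This interval is inner because the list has intervals on both sides of it. If the probe selects $m\notin K$, we delete $K$. If it selects $m\le j$, we delete all intervals after $K$. If it selects $m\ge i$, we delete the first interval.

Each probe deletes an interval. Hence a round starts and ends with at most two intervals and makes at most two probes. After $O(\log n)$ rounds only singletons remain, and we add their sites to $U$.

Fix a shortest path to $t$ with first vertex $u_m$. By Lemma~\ref{lem:probe}, at all times either $U$ contains an optimal site or $m$ lies in an interval of the list. As $u_m$ is optimal, the final set $U$ contains an optimal site.
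\end{proof}

\section{Preprocessing the Regions}\label{sec:preproc}

A probe needs a junction and the values $\omega(t)$ and $\omega(o)$. The latter come from a table that is shared by all sources and all intervals of a region.

\begin{lemma}\label{lem:parity}
For a region $R$ there is a table of size $O(n^3)$, computable in $O(n^3\log n)$ time, with the following property. After $O(\log n)$ time spent on a point $p$, we can compute $\chi(\gamma,p)$ in $O(1)$ time for any spoke $\gamma$ from any $s\in R$, given $s$, the junction, and the vertex or edge, if any, that defines the spoke.
\end{lemma}
\begin{proof}
Take the arrangement of the $O(n)$ segments of $T_R$ and of the arcs $\Gamma_g$, together with the vertical lines through their endpoints. It has $O(n^2)$ cells of dimensions $0$, $1$ and $2$. On each cell, $\chi(e,\cdot)$ is constant for each of these segments $e$. For each cell, store $\chi$ for the path in $T_R$ to each vertex and for each $\Gamma_g$. These $O(n)$ values are found in $O(n)$ time by traversing the trees. The cell containing $p$ is found in $O(\log n)$ time by the slab method, which uses $O(n^3)$ space. A spoke consists of at most two stored curves and at most two further segments.
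\end{proof}

The rest of this section deals with hidden junctions. A \emph{triple} $\tau$ consists either of three distinct vertices, or of two distinct vertices and an edge $g$. In the second case we require both vertices to lie in the closed half-plane that is bounded by the line of $g$ and lies on the same side of $g$ as $P$. There are $O(n^3)$ triples. A \emph{$\tau$-point} for $s$ is a point $z$ of the plane such that
\begin{enumerate}
\item the value $\rho=w_x(s)+|xz|$ is the same for all vertices $x$ of $\tau$,
\item these vertices differ from $z$ and lie in pairwise different directions from $z$, and
\item if $\tau$ contains an edge, $z$ lies in its relative interior.
\end{enumerate}
The triple of a hidden junction is a triple in this sense, and the junction is a $\tau$-point for it.

\begin{lemma}\label{lem:two}
For any values of the weights $w_x(s)$ there are at most two $\tau$-points.
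\end{lemma}
\begin{proof}
Suppose that $\tau$ has vertices $x_1,x_2,x_3$ with weights $w_1,w_2,w_3$. The point $(z,\rho)\in\mathbb{R}^3$ lies on the three cones $|z-x_i|^2=(\rho-w_i)^2$, whose apexes are $(x_i,w_i)$. Subtracting the first equation from the other two gives two linear equations.

If the apexes are not collinear, these equations define a line. If this line were contained in one cone, it would be contained in all three and would pass through all three apexes. Hence it meets the cones in at most two points. If the apexes are collinear, then the $x_i$ are collinear and the distances $|z-x_i|=\rho-w_i$ are values of an affine function on their line. The distance from $z$ is convex along that line, so it is affine on the segment spanned by the $x_i$. This forces two of the $x_i$ to lie in the same direction from $z$, and there is no $\tau$-point.

Suppose that $\tau=\{x_1,x_2,g\}$. The first condition defines a branch of a hyperbola, the perpendicular bisector of $x_1x_2$, a ray on the line $x_1x_2$, or the empty set. On such a ray the second condition fails. The perpendicular bisector is not the line of $g$, by the half-plane requirement. So there are at most two $\tau$-points on $g$.
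\end{proof}

\paragraph{The arrangement of a triple}
Number the $\tau$-points for $s$ in lexicographic order. For a $\tau$-point $z$ with value $\rho$ and any vertex $x$, let
\[
h_x=w_x(s)+|xz|-\rho .
\]
This definition ignores whether $x$ sees $z$. Orient the boundary polygons, and let $\ell_x$ be the line of the edge leaving $x$.

Let $O_{\tau,x}$ be the overlay of $\SPM(x)$ and the maps of the vertices of $\tau$. On a face $F$ of $O_{\tau,x}$, each of the corresponding weights has the form $|su|+\text{constant}$. So the $\tau$-points and the values $h_x$ are semialgebraic functions of $s$ of constant description complexity. For a semialgebraic set in the plane or function on the plane of constant complexity, the boundary of the set and the discontinuities of the function lie on an algebraic curve of bounded degree, computable in constant time~\cite{BPR06}. Hence there is such a curve $Z_F$ for which, on each component of $F\setminus Z_F$,
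\begin{itemize}
\item the number of $\tau$-points is constant and each of them moves continuously, and
\item for each $\tau$-point $z$, the sign of $h_x$ (negative, zero or positive) and the truth values of $z\in\ell_x$ and $z=x$ are constant.
\end{itemize}
The sets $Z_F\cap F$ are the \emph{$x$-curves} of $\tau$. Let $\calA_\tau$ be the arrangement in $P$ of the region curves and the $x$-curves for all $x$. Each face of $\calA_\tau$ lies in one region and carries at most two continuous \emph{branches} $s\mapsto z(s)$ of $\tau$-points. Along a branch, the signs and truth values above are constant for all $x$.

\begin{lemma}\label{lem:size}
The faces of $\calA_\tau$ can be decomposed into $O(n^4)$ trapezoids in $O(n^4\log n)$ time.
\end{lemma}
\begin{proof}
Two algebraic curves of bounded degree have $O(1)$ common points outside their common components. We count these points, and the ends of overlaps, separately for each pair of curves.

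The $O(n^2)$ region curves contribute $O(n^4)$ points among themselves.

Fix a region curve and a vertex $x$. The $O(n)$ edges of the at most four maps in $O_{\tau,x}$ cut the region curve into $O(n)$ pieces. Each piece lies in one face $F$, or on the boundary of at most two, and contributes $O(1)$ points with each corresponding $Z_F$. Over all region curves and all $x$ this gives $O(n^4)$ points. They include the ends of the $x$-curves on the boundaries of their faces.

Fix vertices $x\ne y$. The overlay of $O_{\tau,x}$ and $O_{\tau,y}$ involves at most five maps, so it has $O(n^2)$ faces. In each face, the $x$-curves lie on one curve of bounded degree, and so do the $y$-curves. Over all pairs $x,y$ this gives $O(n^4)$ points.

Finally, each of the $O(n^3)$ curves $Z_F$ has $O(1)$ singular points and isolated points of vertical tangency. Cutting all curves at the points counted leaves $O(n^4)$ non-crossing arcs, each monotone or vertical. They can be computed by following the count and sorting the points along each curve. A plane sweep then gives their vertical decomposition.
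\end{proof}

We did not cut along the curves on which the visibility between $z(s)$ and a vertex changes, as there are too many of them. The next lemma shows that they are not needed.

\begin{lemma}\label{lem:stable}
Let $\varphi$ be a face of $\calA_\tau$ in a region $R$, let $z(\cdot)$ be a branch on $\varphi$, and let $K$ be an inner interval of $R$. If for one $s\in\varphi$ the point $z(s)$ is a hidden junction of $K$ with triple $\tau$, then this is so for all $s\in\varphi$.
\end{lemma}
\begin{proof}
If $\tau$ contains an edge $g$, then $z(s)$ stays in the relative interior of $g$. Otherwise $z(s)\in P^\circ$ for one $s$, and we claim that this holds for all $s\in\varphi$. If not, then by continuity the branch meets an edge. It is then confined to the line of this edge and avoids both its endpoints, so it never leaves the edge, a contradiction.

A clear segment $xz(s)$ lies in $P^\circ$ apart from its endpoints, or else runs along $g$ from an endpoint of $g$. In both cases $x$ remains clear for $z(s)$ when $s$ moves slightly.

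Let $\rho(s)$ be the value of $z(s)$, and call $s\in\varphi$ \emph{good} if $d(s,z(s))=\rho(s)$. By hypothesis there is a good point, and $\tau$ contains vertices $x_1,x_2$ with $f(x_1)\ne f(x_2)$. If $s$ is good, then $z(s)$ is hidden. Indeed, otherwise
\[
|sz(s)|=\rho(s)\ge|sf(x_i)|+|f(x_i)z(s)|\qquad(i=1,2),
\]
which puts two sites on the segment $sz(s)$, contrary to Lemma~\ref{lem:region}.

We next show that all points of $\varphi$ are good. The good points form a closed subset of $\varphi$, by continuity. To see that it is open, let $s$ be good and let $x$ be a predecessor of $z(s)$. Then $h_x$ vanishes at $s$, and hence on $\varphi$. As $x$ stays clear, $d(s',z(s'))\le\rho(s')$ for all $s'$ near $s$. Suppose that the inequality is strict along a sequence $s'\to s$. The points $z(s')$ are eventually hidden from $s'$, and along a subsequence they have a common predecessor $y$. Then $h_y<0$ at these points, and hence on $\varphi$. In the limit $y$ sees $z(s)$, so $d(s,z(s))\le w_y(s)+|yz(s)|<\rho(s)$, a contradiction. Since $\varphi$ is connected, all its points are good.

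Thus $x$ is a predecessor of $z(s)$ exactly when $h_x$ vanishes on $\varphi$ and $x$ is clear for $z(s)$. Fix an $x$ for which $h_x$ vanishes. The set of $s$ at which $x$ is clear is open, and we show that it is closed in $\varphi$. At a limit point $s$ of this set, $xz(s)$ lies in $P$. Suppose that it contains another vertex $y$. Then
\[
\rho(s)=d(s,z(s))\le w_y(s)+|yz(s)|\le w_x(s)+|xy|+|yz(s)|=\rho(s).
\]
So $h_y=0$ and $w_y=w_x+|xy|$ at $s$. Both equalities hold throughout $\varphi$, the second by Lemma~\ref{lem:region}. Together with $h_x=0$ they give $|xy|+|yz(s')|=|xz(s')|$ for all $s'\in\varphi$. Then $x$ is clear nowhere on $\varphi$, a contradiction.

The set of predecessors of $z(s)$ is therefore constant on $\varphi$. The colors of vertices and obstacles are constant on $R$, and the lemma follows.
\end{proof}

Combining these results gives the structure that finds junctions.

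\begin{lemma}\label{lem:lookup}
There is a data structure with $O(n^7\log n)$ space and $O(n^8\log n)$ preprocessing time with the following property. Given a region $R$, an inner interval $K$ and a generic $s\in R$, it returns in $O(\log n)$ time a junction of $K$ and, if this junction is hidden, its triple.
\end{lemma}
\begin{proof}
Whether $K$ has a visible junction is decided in $O(1)$ time by Lemma~\ref{lem:exists}. If it has one, we return it.

For the other case, say that a trapezoid of $\calA_\tau$ in $R$, together with a branch, \emph{serves} $K$ if the branch is a hidden junction of $K$ with triple $\tau$ at its points. By Lemma~\ref{lem:stable} this holds at all of its points or at none. By Lemma~\ref{lem:unique}, a source determines at most one hidden junction of $K$, and hence at most one triple and branch. So the trapezoids serving $K$ are pairwise disjoint. We store them in a point location structure, labeled by their triples and branches.

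If $K$ has no visible junction, it has a hidden one by Lemma~\ref{lem:exists}. A generic $s$ avoids the boundaries of all trapezoids, so it lies in one that serves $K$. The junction is computed from the label in $O(1)$ time.

To bound the space, fix a trapezoid of $\calA_\tau$ in $R$ and a branch. Associate with each element of $\tau$ the index of a site: that of $f(x)$ for a vertex $x$, and that of $f(v)$ for an edge whose obstacle has anchor $v$. If the trapezoid serves $K$, the three elements have three different colors, so $K$ contains the median of the three indices. There are $O(\log n)$ such intervals. By Lemma~\ref{lem:size} there are $O(n^7)$ trapezoids over all triples, so the space is $O(n^7\log n)$.

To build the structure, pick one point $s$ in each trapezoid. For each branch, an angular sweep around $z(s)$ decides in $O(n\log n)$ time whether $z(s)$ is a hidden point of $P$ and not a vertex, and if so finds its clear vertices. Its predecessors are the clear vertices minimizing $w_x(s)+|xz(s)|$. Each of the $O(\log n)$ possible intervals is then checked in $O(n)$ time.
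\end{proof}

\section{The Distance Oracle}

We now assemble the oracle. Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:space}, \ref{lem:time} and~\ref{lem:correct}.

\subsection{The Data Structure}

\noindent\textsc{Preprocessing} $P$
\begin{enumerate}
\item Compute $\SPM(x)$ for every vertex $x$, and the distance and a shortest path between every two vertices. Choose the anchors and the arcs $\Gamma_g$.
\item Compute the regions and a point location structure for them.
\item For each region $R$, store its sites, the edges $g_j$, the map $f$, the forest $T_R$ and the tree of intervals.
\item For each region, store the table of Lemma~\ref{lem:parity}.
\item Store the structure of Lemma~\ref{lem:lookup}.
\end{enumerate}

\begin{lemma}\label{lem:space}
\textsc{Preprocessing} takes $O(n^8\log n)$ time and stores $O(n^7\log n)$ words.
\end{lemma}
\begin{proof}
There are $O(n^4)$ regions, and the data of Step 3 can be computed from one point of each in $O(n\log n)$ time. So Steps 1--3 take $O(n^5)$ space and $O(n^5\log n)$ time. Step 4 takes $O(n^7)$ space and $O(n^7\log n)$ time by Lemma~\ref{lem:parity}. Step 5 is bounded by Lemma~\ref{lem:lookup}.
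\end{proof}

\subsection{Algorithm for Distance Queries}

\noindent\textsc{Distance Query} $s,t$
\begin{enumerate}
\item Perturb $s$ as in Section~\ref{sec:prelim} and find its region $R$. Find the direction of $t$ among the sites by binary search. If $t$ is a site, or if it lies between $u_j$ and $u_{j+1}$ in direction and not beyond $g_j$, return $|st|$.
\item Locate $t$ and $o$ in the table of Lemma~\ref{lem:parity} for $R$.
\item Run the search of Lemma~\ref{lem:search}, finding junctions by Lemma~\ref{lem:lookup}. Let $U$ be the resulting set of sites.
\item Find a region whose closure contains $t$, and let $f'$ be its map. Return
\[
\min_{u\in U}\bigl(|su|+d(u,f'(u))+|f'(u)\,t|\bigr).
\]
\end{enumerate}

\begin{lemma}[Running time]\label{lem:time}
\textsc{Distance Query} takes $O(\log^2n)$ time. Apart from finding $O(\log n)$ junctions, it takes $O(\log n)$ time.
\end{lemma}
\begin{proof}
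Steps 1, 2 and 4 take $O(\log n)$ time; the region in Step 4 is found by locating a perturbed copy of $t$. Step 3 makes $O(\log n)$ probes. Finding the junction for a probe takes $O(\log n)$ time by Lemma~\ref{lem:lookup}. The rest of the probe takes $O(1)$ time by Lemmas~\ref{lem:probe} and~\ref{lem:parity}.
\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
\textsc{Distance Query} returns $d(s,t)$.
\end{lemma}
\begin{proof}
By Section~\ref{sec:prelim} we may assume that $s$ is generic. In particular, $s\neq t$ and $s$ is not on a line through $t$ and a vertex other than $t$. By Lemma~\ref{lem:region}, Step 1 then returns exactly when $s$ sees $t$.

Otherwise $U$ contains an optimal site, by Lemma~\ref{lem:search}. The identity $d(u,p)=d(u,f'(u))+|f'(u)\,p|$ holds for all $p$ in the region found in Step 4, and by continuity for $p=t$. So the term of $u$ equals $|su|+d(u,t)$. This is at least $d(s,t)$ for every site, with equality for an optimal one.
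\end{proof}

To report a shortest path, take the minimizing site $u$ and output the segment $su$, the stored path from $u$ to $f'(u)$, and the segment $f'(u)\,t$.

\section{Queries from the Boundary}

It remains to prove Theorem~\ref{thm:boundary}. If $s\in\partial P$, the perturbation moves $s$ first along an edge and then inward. So we need only the faces of $\calA_\tau$ that border $\partial P$ along a segment. We first count these.

\begin{lemma}\label{lem:trace}
For each triple $\tau$, the boundary $\partial P$ can be cut in $O(n^2\log n)$ time into $O(n^2)$ open segments such that, for each segment, all points of $P^\circ$ sufficiently near its points lie in a single face of $\calA_\tau$.
\end{lemma}
\begin{proof}
Cut $\partial P$ at the vertices of $P$, at the endpoints of the chords, and at the vertices of the maps $\SPM(x)$ that lie on it. These are $O(n^2)$ points. At all other points of $\partial P$, the only region curves present run along $\partial P$.

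For a vertex $x$, the at most four maps in $O_{\tau,x}$ cut $\partial P$ into $O(n)$ segments, each bordering a single face $F$. Remove the line of the segment from $Z_F$ if it is a component. The remaining components meet the segment in $O(1)$ points, and we cut there. This adds $O(n)$ points for each $x$. Every remaining point of $\partial P$ has a half-disc neighborhood in $P$ whose interior avoids all curves of $\calA_\tau$, which proves the lemma.
\end{proof}

The first paragraph of the proof also shows that only $O(n^2)$ regions border $\partial P$ along a segment. Call them \emph{boundary regions}. The data structure is as follows.
\begin{enumerate}
\item Perform Steps 1--3 of \textsc{Preprocessing}.
\item Store the table of Lemma~\ref{lem:parity} for the boundary regions only.
\item For each boundary region $R$ and inner interval $K$, collect the segments of Lemma~\ref{lem:trace}, over all triples, whose face lies in $R$ and has a branch that is a hidden junction of $K$ with that triple. Store them in a list sorted along $\partial P$, labeled by their triples and branches.
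\item For each boundary region, apply fractional cascading to these lists along its tree of intervals.
\end{enumerate}

Steps 1 and 2 use $O(n^5)$ space. There are $O(n^5)$ segments over all triples. As in Lemma~\ref{lem:lookup}, the segments in one list are disjoint and each segment appears in $O(\log n)$ lists. Each segment is tested in $O(n\log n)$ time at a symbolically perturbed point. Fractional cascading~\cite{CG86} stores sorted lists at the nodes of a tree of bounded degree, in linear space and time. It locates a key in the first list in logarithmic time, and in the list of any node adjacent to an already searched node in constant time. The total space is thus $O(n^5\log n)$ and the preprocessing time is $O(n^6\log n)$.

A query runs \textsc{Distance Query}. The perturbed source lies in a boundary region. For each triple, it lies in the face bordered by the segment containing $s+\eps a$. Hence, if $K$ has no visible junction, its hidden junction is given by the label of the segment containing $s+\eps a$ in the list of $K$. By Lemma~\ref{lem:search}, the search visits $O(\log n)$ intervals, each after its parent, so all junctions are found in $O(\log n)$ time in total. By Lemma~\ref{lem:time} the query time is $O(\log n)$, and correctness follows from Lemma~\ref{lem:correct}. This proves Theorem~\ref{thm:boundary}.

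\end{document}
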